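\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\W}{\mathsf{W}}
\newcommand{\Cof}{\mathsf{C}}
\newcommand{\Fib}{\mathsf{F}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Kmax}{K_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\title{Model structures on finite lattices via closure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
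\subjclass[2020]{18N40; 18B35; 06A15}

\begin{document}

\begin{abstract}
Mazur, Osorno, Roitzheim, Santhanam, Van Niel, and Zapata Castro determined the possible weak equivalences and acyclic fibrations of a model structure on a finite lattice. We give a short, self-contained proof of their classification. A candidate class of weak equivalences determines a closure operator, this operator gives a formula for the fibrations, and Quillen's axioms can then be checked directly.
\end{abstract}

\maketitle

\section{Introduction}

To build a model structure one usually starts from the weak equivalences and looks for fibrations and cofibrations to go with them. On a finite lattice, one can hope to decide when this search succeeds and to list its outcomes. Two constraints appear at once. The weak equivalences $\W$ must form a \emph{wide decomposable subcategory}: they include the identities, and a composite lies in $\W$ exactly when both factors do \cite[Proposition 1.8]{DZ}. The acyclic fibrations must form a \emph{transfer system}, that is, a wide subcategory stable under pullback.

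On a finite total order there are no further constraints \cite{BOOR}. On a general lattice there are, and two questions arise.
\begin{itemize}
\item When does a wide decomposable subcategory $\W$ extend to a model structure?
\item When it does, which transfer systems can be the acyclic fibrations?
\end{itemize}
Droz and Zakharevich reduced the first question to the existence of an auxiliary functor, called a choice of centers \cite{DZ}. For finite lattices, Mazur, Osorno, Roitzheim, Santhanam, Van Niel, and Zapata Castro settled both questions explicitly \cite[Theorems 5.8 and 4.20]{MOR}. Their two theorems are stated below, where a \emph{short arrow} means a covering relation.

\begin{theorem*}[Theorem \ref{thm:main}]
A wide decomposable subcategory $\W$ of a finite lattice is the class of weak equivalences of some model structure if and only if each arrow of $\W$ is a composite $\sigma_n\circ\cdots\circ\sigma_1$ of short arrows such that, for some $0\le k\le n$, the class $\W$ contains
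\begin{itemize}
\item every pushout of $\sigma_1,\dots,\sigma_k$, and
\item every pullback of $\sigma_{k+1},\dots,\sigma_n$.
\end{itemize}
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:interval}]
For such a $\W$, the possible classes of acyclic fibrations form an interval $[\AF_{\min},\Tmax]$ in the poset of transfer systems, where $\Tmax$ is the largest transfer system inside $\W$.
\end{theorem*}

The only earlier proofs we know of are those in \cite{MOR}; the later paper \cite{MR} quotes both theorems from there. Those proofs use the bijections between transfer systems, cotransfer systems, and weak factorization systems, a description of generated transfer systems, and a saturation result for $\Tmax$. The possible classes of acyclic fibrations are shown to be closed under meets, enlargements, and joins, and a duality identifies the least one. These results then enter the proof of the first theorem.

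Our proof rests on one lemma and one proposition. The lemma produces the largest order-preserving map $r$ such that $x\to r(x)$ is in $\W$ for every $x$. The proposition says that a transfer system $T\subseteq\W$ can be the class of acyclic fibrations if and only if it contains $r(x)\wedge y\to y$ for every $x\to y$ in $\W$. It is proved by writing down the fibrations,
\[
\Fib=\{x\to y \mid (x\to r(x)\wedge y)\in T\},
\]
and checking the axioms.

The criterion asks only that $T$ contain a fixed set of arrows, which explains the interval. For $T=\Tmax$ it becomes the inequality
\[
q(y)\le r(x)\qquad\text{for all } x\to y \text{ in } \W,
\]
where $q$ is the dual of $r$, and this is the condition on short arrows. Thus we never generate a transfer system, form a join of transfer systems, or compare two model structures. No result from the literature is assumed in the proofs.

\subsection{Organization}
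Section \ref{sec:background} fixes definitions, and experts may skip it. The lemma is proved in Section \ref{sec:operators}. Section \ref{sec:models} contains the proposition and the interval theorem, and Section \ref{sec:weak} deduces the characterization of weak equivalences. In Section \ref{sec:examples} we compute $r$ and $q$ in examples from \cite{MOR}.

\subsection{Acknowledgments}
Several ingredients have precedents. Besides the two theorems, the classes $\Tmax$ and $\Kmax$ and the identity $\AF_{\min}=\Kmax^\boxslash\cap\W$ are from \cite{MOR}, and the first lift in Step 3 of Proposition \ref{prop:criterion} is a form of the square used in \cite[Proposition 5.7]{MOR}. The first half of Step 2 reproves the part of \cite[Theorem 4.13]{FOO} that we need. The correspondence between saturated transfer systems and interior operators is treated in \cite{Bao,Bose}.

Factoring $x\to y$ through $r(x)\wedge y$ is the lattice case of a construction of Cassidy, H\'ebert, and Kelly \cite{CHK}, and a similar factorization appears in \cite[Section 2]{DZ}. Our formula for $\Fib$ is analogous to the description of fibrations in \cite[Theorem A.7]{BF}. Finally, Salch and Singh \cite{SS} and Gao, Yang, and Zhang \cite{GYZ} construct model structures from prescribed fibrant and cofibrant replacements. Our $r$ and $q$ are instead extracted from $\W$, and they need not be the two replacements of any one model structure.

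\section{Transfer Systems and Model Structures on Finite Lattices}\label{sec:background}

In this section we write the standard definitions in the language of order. Throughout, $P$ is a finite lattice, viewed as a category with one arrow $x\to y$ whenever $x\le y$. The pushouts of $x\to y$ are the arrows $z\to z\vee y$ with $z\ge x$, and its pullbacks are the arrows $x\wedge z\to z$ with $z\le y$. The arrow is \emph{short} if $x<y$ and no element lies strictly between $x$ and $y$.

\begin{definition}
A \emph{wide subcategory} of $P$ is a set of arrows that contains the identities and is closed under composition. It is a \emph{transfer system} if it is closed under pullbacks, and a \emph{cotransfer system} if it is closed under pushouts. It is \emph{decomposable} if, whenever it contains $x\to y$ and $x\le z\le y$, it contains $x\to z$ and $z\to y$.
\end{definition}

We say that $x\to y$ \emph{lifts against} $u\to v$ if
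\[
x\le u \ \text{ and }\ y\le v \quad\Longrightarrow\quad y\le u .
\]
For a set of arrows $S$, let ${}^\boxslash S$ consist of the arrows that lift against every member of $S$, and let $S^\boxslash$ consist of the arrows against which every member of $S$ lifts. It is immediate from the displayed implication that $S^\boxslash$ is a transfer system and ${}^\boxslash S$ is a cotransfer system.

A finite lattice has all finite limits and colimits, and an arrow has no retract other than itself. Quillen's axioms \cite{Q} therefore reduce to the following.

\begin{definition}\label{def:model}
A \emph{model structure} on $P$ consists of sets of arrows $\W$, $\Cof$, and $\Fib$, called weak equivalences, cofibrations, and fibrations, such that:
\begin{enumerate}
\item $\W$ has the two-out-of-three property;
\item every arrow lies in $(\Fib\cap\W)\circ\Cof$ and in $\Fib\circ(\Cof\cap\W)$;
\item a cofibration lifts against a fibration whenever one of them is in $\W$.
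\end{enumerate}
The \emph{acyclic cofibrations} and \emph{acyclic fibrations} are $\AC=\Cof\cap\W$ and $\AF=\Fib\cap\W$. A set of arrows is a \emph{weak equivalence set} if it is the class $\W$ of some model structure.
\end{definition}

\begin{remark}\label{rem:standard}
Let $(L,R)$ be either $(\Cof,\AF)$ or $(\AC,\Fib)$. If $x\to y$ is in ${}^\boxslash R$, factor it as $x\to m$ in $L$ followed by $m\to y$ in $R$. Lifting against $m\to y$ gives $m=y$. Hence $L={}^\boxslash R$, and dually $R=L^\boxslash$. This is the usual retract argument, which identifies Definition \ref{def:model} with the definition by weak factorization systems used in \cite{MOR}. In particular, $\AF$ is a transfer system, $\AC$ is a cotransfer system, and the pair $(\W,\AF)$ determines the model structure.
\end{remark}

\section{Closure and Interior Operators}\label{sec:operators}

From now on we fix a wide decomposable subcategory $\W$ of $P$. Note that $\W$ has the two-out-of-three property. In this section we attach to $\W$ two maps that detect the arrows whose pushouts, or whose pullbacks, all stay in $\W$.

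\begin{lemma}\label{lem:operators}
There are order-preserving idempotent maps $r,q\colon P\to P$ such that $q(x)\to x\to r(x)$ are arrows of $\W$ for every $x$, and such that for all $x\le y$,
\begin{align*}
\text{all pushouts of } x\to y \text{ are in } \W &\iff y\le r(x) \iff r(x)=r(y),\\
\text{all pullbacks of } x\to y \text{ are in } \W &\iff q(y)\le x \iff q(x)=q(y).
\end{align*}
\end{lemma}

\begin{proof}
By duality it suffices to construct $r$. Let $M$ be the finite set of order-preserving maps $g\colon P\to P$ such that $x\to g(x)$ is an arrow of $\W$ for every $x$. It contains the identity and is closed under composition, and $g\circ h$ is pointwise above both $g$ and $h$. So the composite of all members of $M$, in any order, is the greatest element $r$ of $M$. Since $r\circ r\in M$ and $r\circ r\ge r$, the map $r$ is idempotent. This gives the second equivalence.

If $y\le r(x)$ and $z\ge x$, then $z\le z\vee y\le r(z)$, so $z\to z\vee y$ is in $\W$ by decomposability. Conversely, suppose all pushouts of $x\to y$ are in $\W$. Put $g(z)=z\vee y$ for $z\ge x$, and $g(z)=z$ otherwise. Then $g\in M$, so $y=g(x)\le r(x)$.
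\end{proof}

We write
\[
\Tmax=\{x\to y\mid q(x)=q(y)\},\qquad \Kmax=\{x\to y\mid r(x)=r(y)\}.
\]
Visibly $\Tmax$ is a wide subcategory, and by the lemma it consists of the arrows all of whose pullbacks are in $\W$. As a pullback of a pullback is a pullback, $\Tmax$ is the largest transfer system contained in $\W$. Dually, $\Kmax$ is the largest cotransfer system contained in $\W$.

\section{From Closure Operators to Model Structures}\label{sec:models}

We now decide which transfer systems can be paired with $\W$. Every arrow $x\to y$ has the factorization
\[
x\longrightarrow r(x)\wedge y\longrightarrow y .
\]
The second factor gives the criterion, and the first factor defines the fibrations.

\begin{proposition}\label{prop:criterion}
Let $T\subseteq\W$ be a transfer system. There is a model structure with weak equivalences $\W$ and acyclic fibrations $T$ if and only if
\begin{equation}\label{eq:star}
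(r(x)\wedge y\to y)\in T\qquad\text{for every } x\to y \text{ in } \W. \tag{$*$}
\end{equation}
In that case its cofibrations and fibrations are
\[
\Cof={}^\boxslash T,\qquad \Fib=\{x\to y\mid (x\to r(x)\wedge y)\in T\}.
\]
\end{proposition}

\begin{proof}
Suppose the model structure exists. Let $x\to y$ be in $\W$ and put $z=r(x)\wedge y$, so that $r(z)=r(x)$ and $z\to y$ is in $\W$. Factor $z\to y$ as a cofibration $z\to m$ followed by an arrow $m\to y$ of $T$. The cofibration is acyclic, so its pushouts are in $\W$. Lemma \ref{lem:operators} gives $m\le r(z)\wedge y=z$. Thus $m=z$, which proves \eqref{eq:star}.

Conversely, assume \eqref{eq:star} and define $\Cof$ and $\Fib$ as in the statement.

\smallskip
\emph{Step 1: $\Fib\cap\W=T$.} If $x\to y$ is in $T$, then so is its pullback $x\to r(x)\wedge y$. Hence $T\subseteq\Fib\cap\W$. If $x\to y$ is in $\Fib\cap\W$, then both arrows of $x\to r(x)\wedge y\to y$ are in $T$, the first by the definition of $\Fib$ and the second by \eqref{eq:star}. So $x\to y$ is in $T$.

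\smallskip
\emph{Step 2: factorization.} Given $x\le y$, choose $m$ minimal such that $x\le m\le y$ and $m\to y$ is in $T$. Let $u\to v$ be in $T$, with $x\le u$ and $m\le v$. Its pullback $u\wedge m\to m$ is in $T$, and therefore so is $u\wedge m\to y$. Minimality forces $u\wedge m=m$, that is, $m\le u$. Thus $x\to m$ is in $\Cof$, while $m\to y$ is in $T=\Fib\cap\W$.

For the other factorization, apply the preceding paragraph to $x\to r(x)\wedge y$. We obtain $x\to m'$ in $\Cof$ and $m'\to r(x)\wedge y$ in $T$. Since $x\le m'\le r(x)$, the arrow $x\to m'$ is in $\W$ and $r(m')=r(x)$. The last equality shows that $m'\to y$ is in $\Fib$.

\smallskip
\emph{Step 3: lifting.} Let $x\to y$ be in $\Cof$ and $u\to v$ in $\Fib$, with $x\le u$ and $y\le v$. If $u\to v$ is in $\W$, then it is in $T$ by Step 1, so $y\le u$. If $x\to y$ is in $\W$, then by \eqref{eq:star} it lifts against $r(x)\wedge y\to y$, which gives
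\[
y\le r(x)\wedge y\le r(u)\wedge v .
\]
Lifting it again, this time against the arrow $u\to r(u)\wedge v$ of $T$, gives $y\le u$.
\end{proof}

Collecting the arrows that occur in \eqref{eq:star}, we obtain the interval theorem together with both endpoints \cite[Theorem 4.20, Proposition 4.23, and Corollary 4.26]{MOR}.

\begin{theorem}\label{thm:interval}
Suppose $\W$ is a weak equivalence set, and let
\[
\AF_{\min}=\{(x\to y)\in\W\mid r(x)\wedge y=x\}.
\]
Then $\AF_{\min}$ is a transfer system, and it equals $\Kmax^\boxslash\cap\W$. A transfer system $T$ is the class of acyclic fibrations of a model structure with weak equivalences $\W$ if and only if
\[
\AF_{\min}\subseteq T\subseteq\Tmax .
\]
\end{theorem}

\begin{proof}
Since $\W$ is decomposable and $r(r(x)\wedge y)=r(x)$ for $x\le y$, the arrows occurring in \eqref{eq:star} are exactly those of $\AF_{\min}$. Also, a transfer system lies in $\W$ if and only if it lies in $\Tmax$. So the last assertion restates Proposition \ref{prop:criterion}. By hypothesis some $T$ qualifies, whence $\AF_{\min}\subseteq\Tmax$.

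Next, $u\to v$ is in $\Kmax^\boxslash$ if and only if $r(u)\wedge v=u$. For the forward direction, lift the arrow $u\to r(u)\wedge v$ of $\Kmax$ against $u\to v$. For the converse, if $x\to y$ is in $\Kmax$ with $x\le u$ and $y\le v$, then $y\le r(x)\wedge v\le r(u)\wedge v=u$. Therefore $\AF_{\min}=\Kmax^\boxslash\cap\W=\Kmax^\boxslash\cap\Tmax$, which is an intersection of transfer systems.
\end{proof}

Being an interval, this family is a sublattice of the lattice of transfer systems. The same theorem for $P^{\mathrm{op}}$ describes the possible classes of acyclic cofibrations.

\section{Recognizing Weak Equivalence Sets}\label{sec:weak}

In this section we specialize Proposition \ref{prop:criterion} to $T=\Tmax$ and compare the result with the following condition, introduced in \cite[Condition 5.4]{MOR}.

\begin{condition}\label{cond:short}
Each arrow of $\W$ is a composite $\sigma_n\circ\cdots\circ\sigma_1$ of short arrows such that, for some $0\le k\le n$, every pushout of $\sigma_1,\dots,\sigma_k$ and every pullback of $\sigma_{k+1},\dots,\sigma_n$ is in $\W$. (For an identity we take $n=0$.)
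\end{condition}

The equivalence of (1), (2), and (4) below is \cite[Theorem 5.8]{MOR}.

\begin{theorem}\label{thm:main}
For a wide decomposable subcategory $\W$ of a finite lattice, the following are equivalent:
\begin{enumerate}
\item $\W$ is a weak equivalence set;
\item there is a model structure with weak equivalences $\W$ and acyclic fibrations $\Tmax$;
\item $q(y)\le r(x)$ for every $x\to y$ in $\W$;
\item $\W$ satisfies Condition \ref{cond:short}.
\end{enumerate}
\end{theorem}

\begin{proof}
If \eqref{eq:star} holds for some transfer system in $\W$, then it holds for the largest one. By Proposition \ref{prop:criterion}, both (1) and (2) are therefore equivalent to \eqref{eq:star} for $T=\Tmax$. By Lemma \ref{lem:operators}, this says that $q(y)\le r(x)\wedge y$ for every $x\to y$ in $\W$. As $q(y)\le y$ always holds, this is (3).

Now consider a chain of short arrows $x=x_0<\cdots<x_n=y$ and an index $k$. By Lemma \ref{lem:operators}, they meet the requirement of Condition \ref{cond:short} if and only if
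\[
r(x_0)=\cdots=r(x_k)\quad\text{and}\quad q(x_k)=\cdots=q(x_n),
\]
that is, if and only if $q(y)\le x_k\le r(x)$. So (4) implies (3). Conversely, given (3), take any maximal chain from $x$ to $y$ that passes through $r(x)\wedge y$, and let $x_k$ be that element.
\end{proof}

\begin{remark}
The model structure in (2) is given entirely by formulas. For $T=\Tmax$, the elements $m$ and $m'$ of Step 2 are $x\vee q(y)$ and $x\vee q(r(x)\wedge y)$. An arrow $x\to y$ is a cofibration exactly when $y=x\vee q(y)$, and a fibration exactly when $q(r(x)\wedge y)\le x$.
\end{remark}

\section{Examples}\label{sec:examples}

We close by testing the formulas on three subcategories of $[2]\times[2]$, where $[2]=\{0<1<2\}$, taken from \cite[Examples 5.3 and 4.27]{MOR}. We abbreviate $(i,j)$ to $ij$. By Lemma \ref{lem:operators}, $r(x)$ is the largest $y\ge x$ such that all pushouts of $x\to y$ are in $\W$, and $q$ is computed dually.

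\begin{example}
Let $\W$ be generated under composition by $00\to01$, $10\to11$, $11\to12$, and $21\to22$. The pushout $20\to21$ of $10\to11$ is not in $\W$, so $r(10)=10$. The pullback $01\to02$ of $11\to12$ is not in $\W$, so $q(12)=12$. The inequality $q(y)\le r(x)$ fails for $10\to12$, and $\W$ is not a weak equivalence set.

Now replace the first and last generators by $01\to02$ and $20\to21$. Each non-identity arrow $x\to y$ of the new subcategory has a constant first coordinate $i$, and $q(y)=r(x)=i1$. This subcategory is therefore a weak equivalence set.
\end{example}

\begin{example}
Let $\W$ be generated by $00\to01\to02$, $11\to12$, and $20\to21\to22$. Then $r$ fixes $00$ and $10$, and sends every other $ij$ to $i2$. Hence $y\le r(x)$ for every arrow $x\to y$ of $\W$ except $00\to01$ and $00\to02$. For these two we have $q(y)=00=r(x)$. So $\W$ is a weak equivalence set, and these two arrows are the non-identity arrows of $\AF_{\min}$.
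\end{example}

\end{document}
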